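\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fo}{f_{\mathrm{odd}}}
\newcommand{\fe}{f_{\mathrm{even}}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{On the vanishing at $s=1$ of periodic twists of $\zeta(s)^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be periodic modulo $q$ and let $D_k(s,f):=\sum_{n\geq1}d_k(n)f(n)n^{-s}$. For all $k$, all $q$ and all number fields $K$, we compute the dimension of the space of odd $K$-valued $f$ with $D_k(1,f)=0$. For $q$ prime this proves an equality conjectured by Bettin and Martin. We then drop the parity assumption and classify all solutions of $D_k(1,f)=0$. For each $q$ the classification is unconditional for all but finitely many $k$, and it holds for every $k$ given the algebraic independence of logarithms.

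We also show that the values $L(1,\chi)^k$, with $\chi$ odd modulo $p$, are linearly independent over $\Q$ for every prime $p$ if and only if $k$ is a power of $2$.
\end{abstract}

\subjclass[2020]{11M41, 11M20 (primary), 11J72, 11L03, 11R18 (secondary)}
\keywords{Chowla's problem, divisor functions, cotangent sums, values of Dirichlet $L$-functions}

\maketitle

\section{Introduction}
Let $q\geq3$ and $k\geq1$ be integers and let $K$ be a subfield of $\Qb\subset\C$. To a $q$-periodic function $f:\Z\to K$ we attach the series
\[
D_k(s,f):=\sum_{n=1}^\infty\frac{d_k(n)f(n)}{n^s},\qquad \Re(s)>1,
\]
where $d_k(n)$ is the $n$-th coefficient of $\zeta(s)^k$. It continues holomorphically to $\C\setminus\{1\}$, and it is entire if $f$ is odd. We write $D_k(1,f)=0$ to mean that $s=1$ is a regular point and a zero. Our aim is to find all $f$ for which this happens.

For $k=1$ the question goes back to Chowla~\cite{Cho}, who excluded non-zero odd rational solutions when $q$ is prime. Baker, Birch and Wirsing~\cite{BBW} removed the parity condition by means of linear forms in logarithms. Okada~\cite{Oka} then described the solutions for any $q$ by $\varphi(q)+\omega(q)$ linear equations, assuming that $K\cap\Q(\xi_q)=\Q$, where $\xi_n:=e^{2\pi i/n}$. More recent work on the case $k=1$ can be found in~\cite{Bha,CMP,MM,MP}.

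The case $k>1$ was taken up by Bettin and Martin~\cite{BM}. Let $V$ be the $K$-vector space of odd $q$-periodic functions $\Z\to K$, and let $V_0:=\{f\in V\mid D_k(1,f)=0\}$. For $q=p$ prime, $K\cap\Q(\xi_p)=\Q$ and $u:=(k,p-1)$, their main theorem gives
\begin{equation}\label{bm}
\dim_KV_0\geq\frac{p-1}2\times
\begin{cases}
1-1/u&\text{if }v_2(p-1)>v_2(k),\\
1-2/u&\text{if }v_2(p-1)\leq v_2(k),
\end{cases}
\end{equation}
where $v_\ell$ is the $\ell$-adic valuation. They proved that~\eqref{bm} is an equality when $u\leq2$, and when $u=4$ and $p\equiv5\pmod 8$, and they conjectured that it always is. They also deduced from Schanuel's conjecture that for $q=p$ there are no solutions besides the odd ones.

Our first result proves their conjecture, and needs no hypothesis on $q$ or on $K$. We identify $G:=(\Z/q\Z)^*$ with $\Gal(\Q(\xi_q)/\Q)$, letting $c$ correspond to $\sigma_c:\xi_q\mapsto\xi_q^c$. Let $H$ be the image of $\Gal(K(\xi_q)/K)$ in $G$, and put
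\[
\Gamma:=\{\pm h^k\mid h\in H\}\subseteq G.
\]

\begin{theo}\label{odd}
For all $q\geq3$, $k\geq1$ and $K\subseteq\Qb$ we have
\[
\dim_KV_0=\Big\lfloor\frac{q-1}2\Big\rfloor-\frac{|\Gamma|}2.
\]
In particular, \eqref{bm} is an equality for every $k$ and every odd prime $p$.
\end{theo}

Next we allow $f$ to be arbitrary, and we split it into its odd and even parts, $f=\fo+\fe$. Let $\M$ be the set of positive integers all of whose prime factors divide $q$, and let $\Omega(d)$ be the number of prime factors of $d$ counted with multiplicity. Consider the conditions
\begin{align}
D_k(1,\fo)&=0,\label{c1}\\
\sum_{m\in\M}\frac{d_k(m)}m\fe(am)&=0\qquad(a\in G),\label{c2}\\
\sum_{a\in G}\sum_{m\in\M}\frac{d_k(m)}m\fe(am)\prod_{p\mid q}\binom{v_p(m)}{v_p(d)}&=0\qquad(d\mid q,\ 1\leq\Omega(d)\leq k).\label{c3}
\end{align}
The first one is the subject of Theorem~\ref{odd}. The others are linear equations with rational coefficients in the values of $f$, and they play the role of Okada's equations.

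\begin{theo}\label{all}
For every $q\geq3$ there is a finite set $E(q)$ of integers $\geq2$, with
\begin{equation}\label{exc}
|E(q)|\leq\tfrac18(\varphi(q)-2)(\varphi(q)-4)+d_2(q)^2,
\end{equation}
such that the following holds for all $k\notin E(q)$ and all $K\subseteq\Qb$. A $q$-periodic function $f:\Z\to K$ satisfies $D_k(1,f)=0$ if and only if it satisfies~\eqref{c1}--\eqref{c3}, and such functions form a $K$-vector space of dimension
\begin{equation}\label{dim}
q-\frac{\varphi(q)+|\Gamma|}2-\#\{d\mid q:\ 1\leq\Omega(d)\leq k\}.
\end{equation}
If $q$ is prime, the term $d_2(q)^2$ in~\eqref{exc} can be omitted. Under hypothesis \textup{(L)} below, one can take $E(q)=\emptyset$ for all $q$.
\end{theo}

The hypothesis in question is the algebraic independence of logarithms:
\begin{itemize}
\item[(L)] logarithms of algebraic numbers which are linearly independent over $\Q$ are algebraically independent.
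\end{itemize}
This is a special case of Grothendieck's period conjecture for mixed Tate motives over number fields, of which a proof was announced in December 2026 (\cite{Goe}, see also~\cite{OAI}). We know of these preprints through~\cite{Xia} and have not checked them, so we keep (L) as a hypothesis. It is used only where it is named. For prime moduli we obtain the following form of~\cite[Proposition~1]{BM}, in which no conjecture is assumed.

\begin{corol}\label{prime}
Let $p$ be an odd prime. For all $k\geq1$, with at most $(p-3)(p-5)/8$ exceptions, every $p$-periodic $f:\Z\to\Qb$ with $D_k(1,f)=0$ is odd.
\end{corol}

The unconditional argument bounds the number of exceptional $k$, but not their size. Some further input from transcendence theory is needed to exclude them all. Indeed, the conclusion of Corollary~\ref{prime} for $p=7$ and $k=2$ already rules out a family of quadratic relations among three logarithms.

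Bettin and Martin also proved that, in the cases where they had equality in~\eqref{bm}, the values $L(1,\chi)^k$ with $\chi$ odd modulo $p$ are linearly independent over $\Q$. They expected a modified statement to be true in general. We prove one, and we show that a modification is indeed necessary.

\begin{theo}\label{indep}
Let $p$ be an odd prime and let $k\geq1$.
\begin{enumerate}
\item[(a)] Let $X$ be a set of odd characters modulo $p$ in which any two characters with the same $k$-th power have the same order. Then the values $L(1,\chi)^k$, $\chi\in X$, are linearly independent over $\Q$. If $(k,p-1)$ is a power of $2$, this applies to the set of all odd characters.
\item[(b)] Let $u'$ be the odd part of $(k,p-1)$. If $d_2(u')>\max(1,2^{v_2(p-1)-v_2(k)-1})$, then the values $L(1,\chi)^k$, $\chi$ odd, are linearly dependent over $\Q$.
\end{enumerate}
In particular, the values $L(1,\chi)^k$, $\chi$ odd, are linearly independent over $\Q$ for every $p$ if and only if $k$ is a power of $2$.
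\end{theo}

Here $1$ counts as a power of $2$. The theorem decides the question for all pairs $(k,p)$ except those with $1<d_2(u')\leq 2^{v_2(p-1)-v_2(k)-1}$, which we leave open. By Corollary~\ref{prime}, for all but $(p-3)(p-5)/8$ values of $k$ one can also add the even non-principal characters to $X$.

As in~\cite{BM}, odd functions are studied through the cotangent sums
\[
x_k(r;q):=\frac1{q^k}\sum_{\substack{0<m_1,\dots,m_k<q\\ m_1\cdots m_k\equiv r\ (\mathrm{mod}\ q)}}\cot\Big(\frac{\pi m_1}q\Big)\cdots\cot\Big(\frac{\pi m_k}q\Big).
\]
The first part of the next theorem extends~\cite[Theorem~3]{BM} to all $k$ and $K$. The second part answers a question raised just before that theorem.

\begin{theo}\label{basis}
Let $q=p$ be an odd prime and let $k\geq1$.
\begin{enumerate}
\item[(a)] Let $a\in G$. No non-zero element of $V_0$ is supported on $a\Gamma$. The numbers $x_k(r;p)$ with $r\in a\Gamma$ and $0<r<p/2$ form a basis of the $K$-span of all the $x_k(r;p)$.
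\item[(b)] The numbers $x_k(1;p),\dots,x_k(p-1;p)$ are distinct. For $p\nmid r$, the number $i^kx_k(r;p)$ generates the subfield of $\Q(\xi_p)$ of degree $(p-1)/(k,p-1)$.
\end{enumerate}
\end{theo}

Let us describe the proofs. For Theorem~\ref{odd} we conjugate the equation $D_k(1,f)=0$, following~\cite{BM}. There, the rank of the resulting system is bounded from below by evaluating particular minors. We test the whole system against Dirichlet characters instead, and then only $L(1,\chi)\neq0$ is needed. This is in the spirit of Girstmair's use of Leopoldt's character coordinates~\cite{Gir}. For Theorem~\ref{all} we separate the primes dividing $q$, as Okada did, and we combine Baker's theorem with a Wronskian regarded as a polynomial in $k$. This device is taken from Reznick's work on powers of polynomials~\cite[Theorem~1]{Rez}. We apply it once with an abstract derivation on a field generated by logarithms, and once, in a confluent form, to the polar part of $D_k(s,f)$.

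Theorems~\ref{indep} and~\ref{basis} rest on the following proposition. Recall that $L(1,\chi)/\pi$ is algebraic when $\chi$ is odd.

\begin{prop}\label{val}
Let $p$ be an odd prime and let $v$ be a valuation of $\Qb$ extending $v_p$. The numbers $v(L(1,\chi)/\pi)$, for $\chi$ odd modulo $p$, are pairwise distinct. Consequently, for every $k\geq1$,
\[
\sum_{\chi\ \mathrm{odd}}c_\chi L(1,\chi)^k\neq0
\]
if the $c_\chi\in\Qb$ are not all zero and $v(c_\chi)=0$ whenever $c_\chi\neq0$.
\end{prop}

The determinants evaluated in~\cite[Section~3]{BM} are, up to non-zero factors, products of such sums with roots of unity as coefficients. So none of them vanishes. The proof of the proposition is the classical computation of the valuation of a Gauss sum. Those valuations were used by Wan~\cite{Wan} to distinguish Kloosterman sums.

\section{The sums $x_k(r;q)$ and their conjugates}
Throughout, characters are Dirichlet characters modulo $q$, not necessarily primitive, and $\chi_0$ is the principal one. We have $D_k(s,\chi)=L(s,\chi)^k$, and $L(1,\chi)\neq0$ for $\chi\neq\chi_0$. For $a\in G$ we put $T_af(n):=f(an)$. The following lemma is proved in~\cite{BM} for $q$ prime.

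\begin{lemma}\label{cot}
If $f:\Z\to\C$ is odd and $q$-periodic, then $D_k(s,f)$ is entire and
\begin{equation}\label{Lam}
\Lambda(f):=\frac{D_k(1,f)}{(i\pi)^k}=(-2)^{-k}\sum_{r\bmod q}f(r)\,i^kx_k(r;q).
\end{equation}
The function $r\mapsto i^kx_k(r;q)$ is odd, takes values in $\Q(\xi_q)$, and satisfies
\begin{equation}\label{galx}
\sigma_c(i^kx_k(r;q))=i^kx_k(c^kr;q)\qquad(c\in G).
\end{equation}
Hence, for $f\in V$ and $h\in H=\Gal(K(\xi_q)/K)$, we have $\Lambda(f)\in K(\xi_q)$ and
\begin{equation}\label{galL}
\sigma_h(\Lambda(f))=\Lambda(T_{h^{-k}}f).
\end{equation}
\end{lemma}
\begin{proof}
Since $f(0)=0$, for $\Re(s)>1$ we have
\[
D_k(s,f)=q^{-ks}\sum_{0<m_1,\dots,m_k<q}f(m_1\cdots m_k)\prod_{j=1}^k\zeta(s,m_j/q),
\]
where $\zeta(s,x)$ is the Hurwitz zeta-function. The substitution $m_j\mapsto q-m_j$ changes the sign of $f(m_1\cdots m_k)$. So we may replace each $\zeta(s,m_j/q)$ by $\frac12(\zeta(s,m_j/q)-\zeta(s,1-m_j/q))$. This function is entire and equals $\frac\pi2\cot(\pi m_j/q)$ at $s=1$, which gives~\eqref{Lam}.

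The same substitution shows that $x_k(\cdot\,;q)$ is odd. The number $i\cot(\pi m/q)=(1+\xi_q^m)/(1-\xi_q^m)$ lies in $\Q(\xi_q)$ and is sent to $i\cot(\pi cm/q)$ by $\sigma_c$. This gives~\eqref{galx}, and~\eqref{galL} follows on replacing $r$ by $h^{-k}r$.
\end{proof}

\begin{lemma}\label{forms}
Let $\mathcal R\subset G$ be a set of representatives for $G/\{\pm1\}$. The linear forms $\Lambda\circ T_b$, $b\in\mathcal R$, on the space of odd $q$-periodic functions $\Z\to\C$ are linearly independent over $\C$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{b\in\mathcal R}c_b\,\Lambda\circ T_b=0$. Evaluating at an odd character $\chi$ we get $\Lambda(\chi)\sum_bc_b\chi(b)=0$, and $\Lambda(\chi)=(L(1,\chi)/i\pi)^k\neq0$. Thus $\sum_bc_b\chi(b)=0$ for all odd $\chi$. For $b,b'\in\mathcal R$, the sum $\sum_{\chi\ \mathrm{odd}}\chi(b)\overline\chi(b')$ is $\varphi(q)/2$ if $b=b'$ and $0$ otherwise. Hence all the $c_b$ vanish.
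\end{proof}

For the rest of this section let $q=p$ be prime, and let $N:=\Q(\xi_p,\xi_{p-1})$. We extend $\sigma_c$ to $N$ so that it fixes $\xi_{p-1}$. For $(t,p-1)=1$, let $\tau_t$ be the automorphism of $N$ which fixes $\xi_p$ and sends $\xi_{p-1}$ to $\xi_{p-1}^t$. For $\chi$ odd, Lemma~\ref{cot} with $k=1$ gives
\[
y_\chi:=\frac{L(1,\chi)}{i\pi}=\frac1{2p}\sum_{m=1}^{p-1}\chi(m)\frac{\xi_p^m+1}{\xi_p^m-1}\in N^*,
\]
and therefore
\begin{equation}\label{galy}
\sigma_c(y_\chi)=\overline\chi(c)\,y_\chi,\qquad\tau_t(y_\chi)=y_{\chi^t}.
\end{equation}
Taking $f=\chi$ in~\eqref{Lam} and using orthogonality, we also find
\begin{equation}\label{inv}
x_k(r;p)=\frac{(2i)^k}{p-1}\sum_{\chi\ \mathrm{odd}}\overline\chi(r)\,y_\chi^k\qquad(r\in G).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{val}]
Let $\mathfrak p$ be the prime of $N$ defined by $v$. The prime $p$ is unramified in $\Q(\xi_{p-1})$ and totally ramified in $\Q(\xi_p)$. So $\varpi:=\xi_p-1$ is a uniformizer at $\mathfrak p$, and the $\sigma_c$ form the inertia group of $\mathfrak p$. Write $y_\chi=\epsilon\varpi^n$ with $n\in\Z$ and $v(\epsilon)=0$. For $0<c<p$ we have $\sigma_c(\epsilon)\equiv\epsilon$ and $\sigma_c(\varpi)/\varpi=1+\xi_p+\dots+\xi_p^{c-1}\equiv c$ modulo $\mathfrak p$. Thus~\eqref{galy} gives
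\[
\overline\chi(c)\equiv c^n\pmod{\mathfrak p}.
\]
The $(p-1)$-th roots of unity are distinct modulo $\mathfrak p$, so $n$ determines $\chi$. This proves the first assertion. For the second, the non-zero terms of $\sum_\chi c_\chi y_\chi^k$ have distinct valuations, so their sum is not zero.
\end{proof}

\section{The equation $D_k(1,f)=0$}
For $f:\Z\to\C$ periodic modulo $q$ and a character $\chi$, put
\[
f_\chi:=\frac1{\varphi(q)}\sum_{a\in G}\overline\chi(a)T_af,\qquad
A_\chi(s,f):=\sum_{m\in\M}\frac{d_k(m)f_\chi(m)}{m^s}.
\]
The series converges absolutely for $\Re(s)>0$. We have $\fe=\sum_{\chi\ \mathrm{even}}f_\chi$, and $f_\chi(mn)=f_\chi(m)\chi(n)$ if $(n,q)=1$. Every positive integer is uniquely a product $mn$ with $m\in\M$ and $(n,q)=1$. Hence
\begin{equation}\label{split}
D_k(s,f)=D_k(s,\fo)+\sum_{\chi\ \mathrm{even}}A_\chi(s,f)L(s,\chi)^k
\end{equation}
for $\Re(s)>1$, and by continuation for $\Re(s)>0$. In particular,
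\begin{equation}\label{reg}
D_k(s,f)\text{ is regular at }s=1\iff A_{\chi_0}(s,f)=O(|s-1|^k).
\end{equation}
For $d\mid q$ we also put
\[
b_d(f):=\sum_{m\in\M}\frac{d_k(m)f_{\chi_0}(m)}m\prod_{p\mid q}\binom{v_p(m)}{v_p(d)},\qquad
\ell(d):=\prod_{p\mid q}(\log p)^{v_p(d)}.
\]

\begin{lemma}\label{princ}
The map $f\mapsto(b_d(f))_{d\mid q}$ is a bijection from the space of $q$-periodic functions with $f=f_{\chi_0}$ onto $\C^{d_2(q)}$. Moreover, let $f$ be any $q$-periodic function.
\begin{enumerate}
\item[(a)] If $j\geq0$ and $b_d(f)=0$ whenever $\Omega(d)<j$, then
\[
A_{\chi_0}(s,f)=(1-s)^j\sum_{d\mid q,\ \Omega(d)=j}b_d(f)\ell(d)+O(|s-1|^{j+1}).
\]
\item[(b)] If $f_{\chi_0}\neq0$, then $A_{\chi_0}(s,f)$ is a linear combination, with coefficients not all zero, of the $d_2(q)$ functions
\begin{equation}\label{germs}
n^{-s}\prod_{p\in S}(1-p^{-s})^{-k},\qquad S\subseteq\{p:p\mid q\},\quad n\ \Big|\prod_{p\mid q,\ p\notin S}p^{v_p(q)-1}.
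\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f=f_{\chi_0}$, which means that $f(n)$ depends only on $(n,q)$. For variables $x_p$, $p\mid q$, with $|x_p|<1$, let
\[
\Phi_f:=\sum_{m\in\M}d_k(m)f(m)\prod_{p\mid q}x_p^{v_p(m)}.
\]
Setting $x_p=p^{-s}$ gives $A_{\chi_0}(s,f)$. Write $e_p:=v_p(q)$ and let $U_p$ be the space with basis $1,x_p,\dots,x_p^{e_p-1},(1-x_p)^{-k}$. Since $(1-x_p)^{-k}=\sum_jd_k(p^j)x_p^j$, a second basis of $U_p$ is
\[
d_k(p^j)x_p^j\quad(0\leq j<e_p),\qquad\sum_{j\geq e_p}d_k(p^j)x_p^j.
\]
The products of these functions, with one factor for each $p$, are exactly the $\Phi_f$ for $f$ the indicator function of a set $\{n:(n,q)=d\}$, $d\mid q$. So $f\mapsto\Phi_f$ is an isomorphism onto $\bigotimes_pU_p$. Expanding $\Phi_f$ in the first basis gives (b).

The $e_p$-th derivative of $(1-x_p)^{-k}$ does not vanish at $1/p$. Therefore $U_p$ has a third basis $w_{p,0},\dots,w_{p,e_p}$ with
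\[
w_{p,j}=t_p^j+O(t_p^{e_p+1}),\qquad t_p:=px_p-1.
\]
Substituting $x_p=(1+t_p)/p$ in the definition of $\Phi_f$, we see that $b_d(f)$ is the coefficient of $\prod_pt_p^{v_p(d)}$ in the Taylor expansion of $\Phi_f$. Hence
\[
\Phi_f=\sum_{d\mid q}b_d(f)\prod_{p\mid q}w_{p,v_p(d)}.
\]
This proves the first assertion. It also proves (a), because $x_p=p^{-s}$ corresponds to $t_p=(1-s)\log p+O(|s-1|^2)$.
\end{proof}

\begin{corol}\label{rank}
Equations~\eqref{c2} and~\eqref{c3} together are equivalent to
\begin{equation}\label{sys}
A_\chi(1,f)=0\quad(\chi\neq\chi_0\text{ even}),\qquad b_d(f)=0\quad(d\mid q,\ \Omega(d)\leq k).
\end{equation}
They form a linear system in the values of $\fe$, with rational coefficients, of rank $\varphi(q)/2+\#\{d\mid q:1\leq\Omega(d)\leq k\}$. If $f$ takes algebraic values, then the $A_\chi(1,f)$ and the $b_d(f)$ are algebraic.
\end{corol}
\begin{proof}
The left-hand side of~\eqref{c2} equals $\sum_{\chi\ \mathrm{even}}\chi(a)A_\chi(1,f)$, and that of~\eqref{c3} equals $\varphi(q)b_d(f)$. Since $A_{\chi_0}(1,f)=b_1(f)$, the equivalence follows. The form $A_\chi(1,f)$ depends only on $f_\chi$, and $A_\chi(1,\chi)=1$. The forms $b_d(f)$ depend only on $f_{\chi_0}$ and are independent by Lemma~\ref{princ}. So the forms in~\eqref{sys} are linearly independent, which gives the rank.

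For the remaining claims it suffices to show that
\[
\sum_{m\in\M,\ m\equiv r\ (\mathrm{mod}\ q)}\frac{d_k(m)}m\prod_{p\mid q}\binom{v_p(m)}{v_p(d)}\in\Q
\]
for all $r$ and all $d\mid q$. Each sequence $(p^j\bmod q)_j$ is eventually periodic. So the vectors $(v_p(m))_p$ occurring in the sum form a finite disjoint union of products of points and infinite arithmetic progressions. Now $d_k(p^j)$ is a polynomial in $j$ with rational coefficients, and $\sum_{j\geq0}j^nx^j$ is rational for rational $x$ with $|x|<1$.
\end{proof}

The next lemma is essentially known (see~\cite{MM}), and we include a proof for completeness. It relies on Baker's theorem~\cite[Theorem~2.1]{Bak}: logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\Qb$.

\begin{lemma}\label{baker}
The numbers $\pi$, $\log p$ for $p\mid q$, and $L(1,\chi)$ for $\chi\neq\chi_0$ even, are linearly independent over $\Qb$. Under \textup{(L)} they are algebraically independent.
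\end{lemma}
\begin{proof}
Let $F:=\Q(\xi_q)\cap\R$. The map $x\mapsto\log|x|$ embeds $\Q\otimes_\Z F^*$ in $\R$, whereas $i\pi=\log(-1)$ is not real. By Baker's theorem, the map
\[
\lambda:\Qb\otimes_\Z F^*\to\C,\qquad c\otimes x\mapsto c\log|x|,
\]
is injective and $\pi$ is not in its image. Let $G$ act on $\Qb\otimes F^*$ through the second factor. For $\chi\neq\chi_0$ even, of conductor $q'$, the element
\[
\epsilon_\chi:=\sum_{a\in G}\overline\chi(a)\otimes(2-\xi_{q'}^a-\xi_{q'}^{-a})
\]
satisfies $\sigma_c\epsilon_\chi=\chi(c)\epsilon_\chi$. If $\chi'$ is the primitive character inducing $\chi$, then $L(1,\chi')$ is a non-zero algebraic multiple of $\sum_{a=1}^{q'-1}\overline{\chi'}(a)\log|1-\xi_{q'}^a|$ by~\cite[Theorem~4.9]{Was}. Hence $L(1,\chi)$ is a non-zero algebraic multiple of $\lambda(\epsilon_\chi)$, and in particular $\epsilon_\chi\neq0$. The elements $1\otimes p$ are linearly independent and fixed by $G$. Since eigenspaces for distinct characters are in direct sum, the first assertion follows.

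Our numbers are thus the values of linearly independent linear forms, with algebraic coefficients, at a family of $\Q$-linearly independent logarithms. Under (L) these logarithms are algebraically independent, and then so are the values of the forms.
\end{proof}

Let $R$ be a commutative ring with a derivation $\partial$ and a ring homomorphism $\rho:R\to\C$. By the Wronskian of $z_0,\dots,z_{n-1}\in R$ we mean the complex number $\det(\rho(\partial^az_j))_{0\leq a,j<n}$.

\begin{lemma}\label{wron}
Let $g_1,\dots,g_m$ be units of $R$ such that the numbers $\theta_\mu:=\rho(\partial g_\mu/g_\mu)$ are distinct. For each $\mu$ let $z_{\mu,j}$, $0\leq j<n_\mu$, be elements of $R$ with non-zero Wronskian, and let $n:=\sum_\mu n_\mu$. Then the Wronskian of the $n$ elements $g_\mu^kz_{\mu,j}$ vanishes for at most $\binom n2$ integers $k\geq1$. If $n_\mu=1$ and $z_{\mu,0}=1$ for all $\mu$, it vanishes for at most $\binom{n-1}2$ integers $k\geq1$.
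\end{lemma}
\begin{proof}
Define $P_{\mu,c}\in R[X]$ by $P_{\mu,0}=1$ and $P_{\mu,c+1}=X(\partial g_\mu/g_\mu)P_{\mu,c}+\partial P_{\mu,c}$, where $\partial$ acts on the coefficients. Then $\partial^c(g_\mu^k)=g_\mu^kP_{\mu,c}(k)$. The image $Q_{\mu,c}\in\C[X]$ of $P_{\mu,c}$ under $\rho$ equals $\theta_\mu^cX^c$ plus terms of lower degree, and it is divisible by $X$ if $c\geq1$. By Leibniz's rule, the Wronskian of the $g_\mu^kz_{\mu,j}$ is $W(k)\prod_\mu\rho(g_\mu)^{kn_\mu}$, where $W\in\C[X]$ is the determinant with entry
\[
\sum_{b=0}^a\binom abQ_{\mu,a-b}(X)\,\gamma_{\mu,j,b},\qquad\gamma_{\mu,j,b}:=\rho(\partial^bz_{\mu,j}),
\]
in row $a$ ($0\leq a<n$) and column $(\mu,j)$.

By hypothesis each matrix $(\gamma_{\mu,j,b})_{0\leq j,b<n_\mu}$ is invertible. After column operations which multiply $W$ by a non-zero constant, we may assume that it is the identity. The entry above is then $0$ for $a<j$. For $a\geq j$ it is $\binom aj\theta_\mu^{a-j}X^{a-j}$ plus terms of lower degree. Hence $W$ has degree at most $\binom n2-\sum_\mu\binom{n_\mu}2$, and its coefficient in this degree is the confluent Vandermonde determinant
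\[
\det\Big(\binom aj\theta_\mu^{a-j}\Big)=\prod_{\mu<\nu}(\theta_\nu-\theta_\mu)^{n_\mu n_\nu}\neq0.
\]
So $W$ has at most $\binom n2$ roots. In the special case, every row with $a\geq1$ is divisible by $X$. This leaves at most $\binom n2-(n-1)=\binom{n-1}2$ non-zero roots.
\end{proof}

\begin{corol}\label{powers}
For all $k\geq1$, with at most $\frac18(\varphi(q)-2)(\varphi(q)-4)$ exceptions, the numbers $\pi^k$ and $L(1,\chi)^k$, for $\chi\neq\chi_0$ even, are linearly independent over $\Qb$.
\end{corol}
\begin{proof}
Let $g_1,\dots,g_n$, where $n=\varphi(q)/2$, be the numbers $\pi$ and $L(1,\chi)$. Let $R$ be the field $\Qb(g_1,\dots,g_n)$ and let $\rho$ be its inclusion in $\C$. For $\mu\neq\nu$ the quotient $g_\mu/g_\nu$ is transcendental by Lemma~\ref{baker}. As the characteristic is zero, some $\Qb$-linear derivation of $R$ does not kill it. These derivations form a vector space over the infinite field $R$, which is not a finite union of proper subspaces. So there is one, $\partial$, which kills none of the quotients. This means that the $\partial g_\mu/g_\mu$ are distinct. A $\Qb$-linear relation among the $g_\mu^k$ forces their Wronskian to vanish, and by Lemma~\ref{wron} this happens for at most $\binom{n-1}2$ values of $k$.
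\end{proof}

\begin{corol}\label{pole}
For all $k\geq2$, with at most $d_2(q)^2$ exceptions, the following holds: if $f:\Z\to\C$ is $q$-periodic and $D_k(s,f)$ is regular at $s=1$, then $f_{\chi_0}=0$. If $q$ is prime there are no exceptions.
\end{corol}
\begin{proof}
Let $R$ be the ring of germs of holomorphic functions at $s=1$, let $\partial=d/ds$, and let $\rho$ be evaluation at $1$. We apply Lemma~\ref{wron} to the functions~\eqref{germs}, with $g_S=\prod_{p\in S}(1-p^{-s})^{-1}$. The numbers $\theta_S=-\sum_{p\in S}\frac{\log p}{p-1}$ are distinct by unique factorization. For each $S$, the Wronskian of the functions $n^{-s}$ is a non-zero multiple of a Vandermonde determinant in the distinct numbers $-\log n$. So the Wronskian of the functions~\eqref{germs} is non-zero for all but $\binom\delta2$ values of $k$, where $\delta:=d_2(q)$.

When it is non-zero and $f_{\chi_0}\neq0$, Lemma~\ref{princ}(b) shows that $A_{\chi_0}(s,f)$ vanishes to order less than $\delta$ at $s=1$. If also $k\geq\delta$, then $D_k(s,f)$ has a pole by~\eqref{reg}. We have discarded at most $\binom\delta2+\delta\leq\delta^2$ values of $k$.

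If $q$ is prime and $f_{\chi_0}\neq0$, then one of $b_1(f)$, $b_q(f)$ is non-zero. By Lemma~\ref{princ}(a) the order of vanishing is at most $1$, so there is a pole for every $k\geq2$.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $f_1,\dots,f_n$, where $n=\lfloor(q-1)/2\rfloor$, be a $K$-basis of $V$. It is also a $\C$-basis of the space of odd $q$-periodic functions $\Z\to\C$. The codimension of $V_0$ in $V$ is the dimension of the $K$-span of the $\Lambda(f_j)$. That is, it is the rank of the matrix $C$ of their coordinates in a basis $(\omega_l)$ of $K(\xi_q)$ over $K$. We have
\[
(\sigma_h\Lambda(f_j))_{h\in H,\,j}=(\sigma_h\omega_l)_{h\in H,\,l}\cdot C,
\]
and $(\sigma_h\omega_l)$ is invertible because $K(\xi_q)/K$ is Galois. So the codimension is the rank of the matrix on the left. By~\eqref{galL}, this is the dimension of the $\C$-span of the forms $\Lambda\circ T_{h^{-k}}$, $h\in H$. Since $T_{-1}f=-f$ for odd $f$, these have the same span as the forms $\Lambda\circ T_b$ with $b\in\Gamma\cap\mathcal R$. By Lemma~\ref{forms} the dimension is $|\Gamma|/2$.

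If $q=p$ and $K\cap\Q(\xi_p)=\Q$, then $H=G$. The $k$-th powers form the subgroup of order $(p-1)/u$, which contains $-1$ exactly when $v_2(p-1)>v_2(k)$. So $|\Gamma|=(p-1)/u$ in this case, and $|\Gamma|=2(p-1)/u$ otherwise. This gives equality in~\eqref{bm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all} and Corollary~\ref{prime}]
Let $f:\Z\to\Qb$ be $q$-periodic. Suppose first that $b_d(f)=0$ whenever $\Omega(d)<k$. The residue of $L(s,\chi_0)$ at $s=1$ is $\varphi(q)/q$. So~\eqref{split} and Lemma~\ref{princ}(a) show that $D_k(s,f)$ is regular at $s=1$, with
\begin{equation}\label{value}
\begin{split}
D_k(1,f)={}&(i\pi)^k\Lambda(\fo)+\sum_{\chi\neq\chi_0\ \mathrm{even}}A_\chi(1,f)L(1,\chi)^k\\
&+\Big(-\frac{\varphi(q)}q\Big)^k\sum_{d\mid q,\ \Omega(d)=k}b_d(f)\ell(d).
\end{split}
\end{equation}
The coefficients $\Lambda(\fo)$, $A_\chi(1,f)$ and $b_d(f)$ are algebraic. By Corollary~\ref{rank}, conditions~\eqref{c1}--\eqref{c3} therefore imply $D_k(1,f)=0$, for every $k$. By Theorem~\ref{odd} and Corollary~\ref{rank}, their $K$-valued solutions form a space of dimension~\eqref{dim}.

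Define $E(q)$ as the set of $k$ for which some $q$-periodic $f:\Z\to\Qb$ has $D_k(1,f)=0$ but violates~\eqref{c1} or~\eqref{sys}. It remains to bound this set. So assume that $D_k(1,f)=0$.

Suppose that $k=1$ or that (L) holds. By Lemma~\ref{baker}, for each $j\leq k$ the numbers $\ell(d)$ with $\Omega(d)=j$ are linearly independent over $\Qb$. Using~\eqref{reg} and Lemma~\ref{princ}(a) for $j=0,\dots,k-1$ in turn, we find that $b_d(f)=0$ whenever $\Omega(d)<k$. Hence~\eqref{value} holds. By Lemma~\ref{baker} again, the numbers $\pi^k$, $L(1,\chi)^k$ and $\ell(d)$ appearing there are linearly independent over $\Qb$. So all the coefficients vanish, and $k\notin E(q)$.

Now drop (L), and let $k\geq2$ be exceptional for neither Corollary~\ref{powers} nor Corollary~\ref{pole}. The latter gives $f_{\chi_0}=0$, so all the $b_d(f)$ vanish. Then~\eqref{value} and Corollary~\ref{powers} give $\Lambda(\fo)=0$ and $A_\chi(1,f)=0$ for all even $\chi\neq\chi_0$. Thus $k\notin E(q)$. This proves~\eqref{exc} and its refinement for prime $q$.

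Finally, for $q=p$ the system of Corollary~\ref{rank} has rank $(p+1)/2$, which is the dimension of the space of even functions. It therefore forces $\fe=0$, and Corollary~\ref{prime} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
(a) Suppose that $\sum_{\chi\in X}a_\chi y_\chi^k=0$ with $a_\chi\in\Q$ not all zero. Applying $\sigma_c$ and using~\eqref{galy}, we get $\sum_\chi a_\chi\overline\chi(c)^ky_\chi^k=0$ for all $c\in G$. By orthogonality, the relation splits according to the value of $\chi^k$. So we may assume that $X$ is non-empty, that all $a_\chi\neq0$, and that all $\chi\in X$ have the same $k$-th power $\psi$. By hypothesis they then have the same order $n$.

Let $Y\supseteq X$ be the set of all odd characters of order $n$ with $k$-th power $\psi$. Fix $v$ as in Proposition~\ref{val}. Choose $\chi_1\in Y$ with $v(y_{\chi_1})$ minimal, and $\chi_2\in X$ with $v(a_{\chi_2})$ minimal. The group of characters is cyclic and $\chi_1,\chi_2$ have the same order, so $\chi_1=\chi_2^t$ for some $t$ coprime to $p-1$. Then $\psi^t=\chi_1^k=\psi$, and so $\chi\mapsto\chi^t$ permutes $Y$. Applying $\tau_t$ to the relation gives
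\[
\sum_{\chi\in X}a_\chi y_{\chi^t}^k=0.
\]
By Proposition~\ref{val}, the term $\chi=\chi_2$ has strictly smaller valuation than every other term. This is a contradiction.

If $(k,p-1)$ is a power of $2$, two characters with the same $k$-th power differ by a character whose order is a power of $2$. So their orders have the same odd part. The order of any odd character has $2$-adic valuation $v_2(p-1)$. Hence the set of all odd characters satisfies the hypothesis.

(b) Let $\chi_1$ be a character of order $2^\alpha$, where $\alpha:=v_2(p-1)$, and let $\psi:=\chi_1^k$. For $d\mid u'$ let $Y_d$ be the set of characters of order $2^\alpha d$ with $k$-th power $\psi$. These sets are disjoint and consist of odd characters. They are non-empty, as $Y_d$ contains $\chi_1\eta$ for any $\eta$ of order $d$. Put $S_d:=\sum_{\chi\in Y_d}y_\chi^k$, and note that $S_1\neq0$ by Proposition~\ref{val}.

By~\eqref{galy}, the quotient $S_d/S_1$ is fixed by every $\sigma_c$, and by every $\tau_t$ with $\psi^t=\psi$. So it lies in the field generated by the values of $\psi$, which has degree $\max(1,2^{\alpha-v_2(k)-1})$. If $d_2(u')$ exceeds this degree, the $S_d$ are linearly dependent over $\Q$, and then so are the $L(1,\chi)^k$.

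For the last assertion, if $k$ is a power of $2$ then (a) applies to every $p$. If $k$ has an odd prime factor $l$, then (b) applies to every prime $p$ with $p\equiv1\pmod l$ and $p\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
(a) Let $f\in V_0$ be supported on $a\Gamma$. For a character $\psi$ of $\Gamma$ put $\hat f(\psi):=\sum_{b\in\Gamma}f(ab)\overline\psi(b)$, which vanishes if $\psi(-1)=1$. Then
\[
(p-1)f=\sum_{\chi\ \mathrm{odd}}\overline\chi(a)\hat f(\chi|_\Gamma)\,\chi.
\]
By~\eqref{galL} we have $\Lambda(T_bf)=0$ for all $b\in\Gamma$, that is,
\[
\sum_{\psi(-1)=-1}\psi(b)\hat f(\psi)\sum_{\chi|_\Gamma=\psi}\overline\chi(a)y_\chi^k=0\qquad(b\in\Gamma).
\]
The inner sums are non-zero by Proposition~\ref{val}. Hence all the $\hat f(\psi)$ vanish, and $f=0$. In view of~\eqref{Lam}, this says that the $|\Gamma|/2$ numbers in the statement are linearly independent over $K$. The span of all the $x_k(r;p)$ is $(2i)^k\Lambda(V)$, which has dimension $|\Gamma|/2$ by Theorem~\ref{odd}.

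(b) Let $r\neq r'$ be elements of $G$. By~\eqref{inv}, the difference $x_k(r;p)-x_k(r';p)$ is a non-zero multiple of $\sum_{\chi\ \mathrm{odd}}(\overline\chi(r)-\overline\chi(r'))y_\chi^k$. Each coefficient is a difference of two $(p-1)$-th roots of unity, so it is either zero or a unit above $p$. It is non-zero when $\chi$ has order $p-1$, and such a $\chi$ is odd. Proposition~\ref{val} now gives $x_k(r;p)\neq x_k(r';p)$. By~\eqref{galx}, the stabilizer of $i^kx_k(r;p)$ in $G$ is therefore $\{c\mid c^k=1\}$, which has order $(k,p-1)$.
\end{proof}

\end{document}
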